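\documentclass[12pt,notitlepage,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\dom}{\trianglelefteq}

\begin{document}

\title{\textbf{Small individual power and approximately weighted voting}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite simple game with a complete coalitional desirability relation (a
$C$-complete game) need not be weighted. Einy and Haimanko proved that it is
weighted up to an error $\varepsilon^*\le(\log_2d+2)/n_{\min}$, where $d$ is
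the number of classes of equally desirable players and $n_{\min}$ is the
smallest class size. We remove both the dependence on $d$ and the need for
large classes. Let $\phi^*$ be the largest Shapley--Shubik index of a player.
Every $C$-complete game has normalized weights for which the error and all
individual weights are at most an absolute constant times $\phi^*$. Up to the
constant, this joint bound is optimal in every game. We also prove that
$|\varepsilon^*|\le1/n_{\min}$ for any number of classes.

The least fraction of coalitions that a weighted rule mislabels is at most an
absolute constant times the largest Banzhaf value. For bounded $d$ it is
exponentially small in $n_{\min}$.

\emph{JEL Classification Numbers}: C71, D72.
\end{abstract}

\section{Introduction}

\subsection{The background}

In a weighted majority game any two coalitions can be ranked by their
usefulness as partners. This property, $C$\emph{-completeness}, does not
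characterize weighted games when there are finitely many players (Einy (1985),
Taylor and Zwicker (1995)). With a nonatomic continuum of players it does,
under continuity assumptions (Einy and Neyman (1990)). One would therefore
expect a finite $C$-complete game to be nearly weighted when no single player
matters much.

Einy and Haimanko (2026) obtained a result of this kind, taking a player to be
insignificant if he has many exact duplicates. They measure the failure of
weightedness by the least amount $\varepsilon^*$, over normalized weights, by
which the heaviest losing coalition outweighs the lightest winning one. For a
$C$-complete game with $d$ classes of equally desirable players, the smallest
of size $n_{\min}$, their main theorem gives
\begin{equation}\label{EH}
-1/n_{\min}\le\varepsilon^*\le(\log_2d+2)/n_{\min}.
\end{equation}
To our knowledge this is the best bound available. It deteriorates as classes
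multiply, and it is vacuous as soon as one player has no duplicate.

\subsection{Individual power and the main results}

We measure significance by power. Let $\phi^*$ be the largest Shapley--Shubik
index in the game. Theorem \ref{thm:main} states that, for an absolute
constant $C_0$ and every $C$-complete game,
\[
-\phi^*\le\varepsilon^*\le C_0\phi^*.
\]
No assumption is made on the classes, which may all be singletons. If the most
desirable class has $n_1$ members then $\phi^*\le1/n_1\le1/n_{\min}$. So the
logarithm in (\ref{EH}) can be dropped, and only the top class needs to be
large.

The approximating weights can themselves be taken at most $C_0\phi^*$.
Conversely, a game that has small weights with a small error has a
proportionally small $\phi^*$ (Proposition \ref{prop:converse}). Thus a
$C$-complete game is approximately represented by approximately nonatomic
weights exactly when all its players have little power. This is a finite,
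quantitative counterpart of the Einy--Neyman theorem.

Our constant $C_0$ is large. By a separate elementary argument, Theorem
\ref{thm:explicit} gives $|\varepsilon^*|\le1/n_{\min}$, which improves the
upper bound in (\ref{EH}) for all values of $d$ and $n_{\min}$.

\subsection{Related approaches}

Einy and Haimanko show that winning coalitions are closed under rounded
midpoints, and pass to general convex combinations by a theorem of Dilworth et
al.\ (1999). The logarithm comes from that theorem, in which it cannot be
avoided. We keep their overall plan: a minimax formula, followed by the
rounding of convex combinations. Our rounding theorem (Theorem
\ref{thm:round}), however, has an error that does not depend on the dimension.
It uses the fact that \emph{every} redivision of two winning coalitions leaves
a winner, and it measures errors in the cumulative counts of Carreras and
Freixas (1996).

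The rounding has two stages. The first is a repeated halving, a device familiar
from discrepancy theory (Lov\'asz et al.\ (1986)). It relies on R\'edei's (1934)
theorem on tournaments and on a vector balancing theorem of Kulkarni et al.\
(2024). The second is modeled on the recursion $f\mapsto(f+f'-1)^+$ studied by
Collet et al.\ (1984) and Derrida and Retaux (2014). An earlier dimension-free
result of a similar flavor is the theorem of Kalton and Roberts (1983) on
nearly additive set functions, which we do not use.

\subsection{Misclassification}

Einy and Haimanko also consider the least fraction $\delta$ of coalitions
mislabeled by a weighted rule. They prove
$\delta=O(\sqrt d\,(\log_2d+2)/\sqrt{n_{\min}})$ and ask whether the decay in
$n_{\min}$ is in fact faster. We show that $\delta=O(1/\sqrt{n_1})$ uniformly
in $d$, and that the decay is exponential when $d$ is bounded.

\subsection{Plan of the paper}

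Section \ref{sec:prelim} introduces the notation and a strengthened form of
$2$-trade robustness. Section \ref{sec:main} states the bounds and gives the
main steps of the proof of Theorem \ref{thm:main}. Section \ref{sec:tight}
discusses tightness, Section \ref{sec:mis} treats misclassification, and
Section \ref{sec:concl} lists open questions. The remaining proofs are in the
Appendix.

\section{Preliminaries and basic notions}\label{sec:prelim}

\subsection{Games and desirability}

A \emph{game} $G=(N,\W)$ consists of a player set $N=[n]=\{1,\dots,n\}$ and a
family $\W$ of \emph{winning} coalitions that is closed under supersets,
contains $N$ and does not contain $\emptyset$. The other coalitions form the
\emph{losing} family $\Lo$. We identify coalitions with their indicator
vectors, so that $A+B$ is a vector in $\{0,1,2\}^n$.

\begin{definition}[\textbf{Desirability}]
Write $A\succeq_CB$ if $B\cup R\in\W$ implies $A\cup R\in\W$ for every
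$R\subseteq N\setminus(A\cup B)$, and write $i\succeq_Ij$ if
$\{i\}\succeq_C\{j\}$. The game is $C$\emph{-complete} if $\succeq_C$ is a
complete relation.
\end{definition}

A \emph{$2$-trade} is an equality $X_1+X_2=Y_1+Y_2$ with $X_1,X_2\in\W$ and
$Y_1,Y_2\in\Lo$ (Taylor and Zwicker (1992)). A game is $C$-complete iff it has
no $2$-trade; see Einy and Haimanko (2026, Section 2.1). In such a game
$\succeq_I$ is a total preorder, and we always number the players so that
\[
1\succeq_I2\succeq_I\dots\succeq_In .
\]
The equivalence classes of $\succeq_I$ are consecutive blocks $N_1,\dots,N_d$
of sizes $n_1,\dots,n_d$, and $n_{\min}=\min_tn_t$. Players in the same class
are interchangeable.

\subsection{Cumulative counts}

For $x\in\mathbb R^n$ and $0\le j\le n$ let $P_j(x)=x_1+\dots+x_j$, with
$P_0(x)=0$. Write $x\dom y$ if $P_j(x)\le P_j(y)$ for all $j$. The sequence
$(P_j(A))_{j=0}^n$ is the \emph{path} of the coalition $A$. Paths are exactly
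the integer sequences that start at $0$ and have increments in $\{0,1\}$. We
often define a coalition by its path. In doing so we use that sequences with
increments in $[0,1]$ are closed under convex combinations, pointwise maxima
and minima, floors and ceilings.

\begin{lemma}[\textbf{Trades up to shifts}]\label{lem:trade}
Let $G$ be $C$-complete.
\begin{itemize}
\item[(i)] If $X_1,X_2\in\W$ and $Y_1,Y_2$ are coalitions with
$X_1+X_2\dom Y_1+Y_2$, then $Y_1$ or $Y_2$ wins.
\item[(ii)] If $X\in\W$ and $X\dom Y$, then $Y\in\W$.
\item[(iii)] If $X_1,X_2\in\W$, then their \emph{rounded midpoint}, the
coalition with path $\lceil(P_j(X_1)+P_j(X_2))/2\rceil$, wins.
\end{itemize}
\end{lemma}

Part (ii) is standard (Carreras and Freixas (1996)). Part (iii) is the
cumulative version of Einy and Haimanko's rounded midpoint lemma.

\subsection{Thresholds and power indices}

Let $\Delta(N)$ be the simplex of weight vectors. The \emph{excess} of
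$w\in\Delta(N)$ is
\[
\ex(w)=\max_{B\in\Lo}w(B)-\min_{A\in\W}w(A).
\]

\begin{definition}[\textbf{Two thresholds}]
The \emph{loss-win-excess threshold} (Einy and Haimanko (2026)) and the
\emph{small-weight threshold} of $G$ are, respectively,
\[
\varepsilon^*=\min_{w\in\Delta(N)}\ex(w),\qquad
\lambda^*=\min_{w\in\Delta(N)}\max\{\ex(w),\|w\|_\infty\}.
\]
\end{definition}

Clearly $\varepsilon^*\le\lambda^*$, and $G$ is weighted iff
$\varepsilon^*<0$.

Player $i$ is \emph{pivotal} for $X\subseteq N\setminus\{i\}$ if $X$ loses and
$X\cup\{i\}$ wins. Let $I_i(p)$ be the probability of this when $X$ contains
each other player independently with probability $p$. The Shapley--Shubik
index $\phi_i$ is the probability that $i$ is pivotal for his predecessors in
a uniformly random order. It equals $\int_0^1I_i(p)\,dp$ (Owen (1972)). The
Banzhaf value is $\beta_i=I_i(1/2)$. Put $\phi^*=\max_i\phi_i$ and
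$\beta^*=\max_i\beta_i$.

In a $C$-complete game both maxima are attained by every member of $N_1$. Since
$\sum_i\phi_i=1$, and $\sum_i\beta_i^2\le1$ by Bessel's inequality,
\begin{equation}\label{top}
\phi^*\le1/n_1,\qquad\beta^*\le1/\sqrt{n_1}.
\end{equation}
In any order of the players, the last losing initial segment and the first
winning one differ by the pivotal player. Averaging over orders gives, in
every game,
\begin{equation}\label{lower}
\ex(w)\ge-\sum_i\phi_iw_i\ge-\min\{\phi^*,\|w\|_\infty\}.
\end{equation}

The winning coalitions of the \emph{dual} game are the complements of the
members of $\Lo$. Passing to the dual preserves $C$-completeness, the relation
$\succeq_I$, the function $\ex$ and the indices $\phi_i$.

\section{The main results}\label{sec:main}

\subsection{Bounds on the thresholds}

\begin{theorem}[\textbf{Approximate weightedness from small power}]\label{thm:main}
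There is an absolute constant $C_0$ such that every $C$-complete game satisfies
\[
-\phi^*\le\varepsilon^*\le\lambda^*\le C_0\phi^*.
\]
In particular, $|\varepsilon^*|\le C_0/n_1$, whatever the number and the sizes
of the other classes.
\end{theorem}

\begin{theorem}[\textbf{An explicit bound}]\label{thm:explicit}
Every $C$-complete game satisfies
\[
-\frac1{n_1}\le\varepsilon^*\le\max_{1\le t\le d}\frac t{n_1+\dots+n_t}.
\]
In particular, $|\varepsilon^*|\le1/n_{\min}$.
\end{theorem}

Theorem \ref{thm:main} rests on the following fact, which says that $\W$ and
$\Lo$ are convex up to a bounded number of players.

\begin{theorem}[\textbf{Dimension-free rounding}]\label{thm:round}
There is an absolute positive integer $K$ such that the following holds in
every $C$-complete game. For all $a\in\conv\W$ and $b\in\conv\Lo$ there are
$A\in\W$ and $B\in\Lo$ with
\[
P_j(A)\le P_j(a)+K\quad\text{and}\quad P_j(B)\ge P_j(b)-K\qquad(1\le j\le n).
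\]
\end{theorem}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:round}}

Throughout this subsection $G$ is $C$-complete. Lemmas \ref{lem:halve},
\ref{lem:rare} and \ref{lem:shapley} are proved in the Appendix. Families of
coalitions may contain repetitions.

\subsubsection{Halving a family of winning coalitions}

Replacing pairs of winning coalitions by their rounded midpoints halves the
size of a family, and raises each average count by up to $1/2$. Repeating this
is what produces a logarithm. The next lemma shows that a large family can be
halved much more cheaply.

\begin{lemma}[\textbf{Halving at a summable cost}]\label{lem:halve}
There are absolute constants $c_0,c_1,\dots\ge0$ with $c=\sum_kc_k<\infty$ and
the following property. Given $2^{k+1}$ winning coalitions with average $x$,
there is a random family of $2^k$ winning coalitions whose average $y$
satisfies
\[
\E\exp\bigl(P_j(y)-P_j(x)\bigr)\le e^{c_k}\qquad\text{for every }j.
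\]
\end{lemma}

Any $a\in\conv\W$ is within $\ell_1$-distance $1$ of the average of a family of
winning coalitions whose size is a power of $2$. Halve that family until one
coalition remains, applying the lemma at each step conditionally on the
previous ones. This yields a random winning coalition $A$ with
\begin{equation}\label{moment}
\E\exp\bigl(P_j(A)-P_j(a)\bigr)\le e^{c+1}\qquad\text{for every }j.
\end{equation}

\subsubsection{Removing rare deviations}

Inequality (\ref{moment}) controls each count separately, and every realization
of $A$ may still be far too large at some $j$. The next lemma eliminates such
deviations. An \emph{outsider} of $R$ is a player in $N\setminus R$, and
$x^+=\max\{x,0\}$.

\begin{lemma}[\textbf{Five more players suffice}]\label{lem:rare}
Let $R$ be a coalition. Suppose that some random winning coalition $A$
satisfies
\[
\E\exp\bigl((P_j(A)-P_j(R))^+\bigr)\le1.1\qquad\text{for every }j.
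\]
Then $R$ together with its first five outsiders (all of them, if there are
fewer) wins.
\end{lemma}

\subsubsection{Rounding convex combinations}

We can now prove Theorem \ref{thm:round}. Fix a positive integer $K_0$ with
$e^{c+1-K_0}\le0.1$. Given $a\in\conv\W$, let $R$ have the path
$\min\{j,\lceil P_j(a)\rceil+K_0\}$, and let $A$ be as in (\ref{moment}). If
$P_j(R)=j$ then $(P_j(A)-P_j(R))^+=0$. Otherwise
\[
\exp\bigl((P_j(A)-P_j(R))^+\bigr)\le1+e^{-K_0}\exp\bigl(P_j(A)-P_j(a)\bigr).
\]
So Lemma \ref{lem:rare} applies, and gives a winning coalition whose path is at
most $P_j(a)+K_0+6$. Put $K=K_0+6$. For $b\in\conv\Lo$, apply this to
$(1,\dots,1)-b$ in the dual game and take the complement. \qed

\subsubsection{Sparse coalitions}

We now show that if $\lambda^*$ is large, then player $1$ can replace any
thinly spread coalition. Put
\[
\ell=\min_{w\in\Delta(N)}\bigl(\ex(w)+2\|w\|_\infty\bigr),\qquad H=2K+2,\qquad
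\alpha=\frac{\ell}{2H}.
\]
By (\ref{lower}), $\lambda^*\le\ell$. Also $0<\ell\le3$, so $0<\alpha\le1$.
Call a coalition $T$ \emph{sparse} if $P_j(T)\le\alpha j$ for every $j$.

\begin{lemma}[\textbf{Player $1$ outranks sparse coalitions}]\label{lem:sparse}
Let $T$ be sparse. Then:
\begin{itemize}
\item[(i)] $T$ loses;
\item[(ii)] if $1\notin Y$ and $Y\cup\{1\}$ loses, then $Y\cup T$ loses.
\end{itemize}
\end{lemma}

\begin{proof}
The quantity $\ex(w)+2\|w\|_\infty$ is the maximum of $w\cdot(b-a+2z)$ over
$a\in\conv\W$, $b\in\conv\Lo$ and $z\in\Delta(N)$. By the minimax theorem there
are such $a,b,z$ with $b_i-a_i+2z_i\ge\ell$ for all $i$. Hence
$P_j(b)-P_j(a)\ge\ell j-2$. Theorem \ref{thm:round} gives $A\in\W$ and
$B\in\Lo$ with
\begin{equation}\label{gap}
P_j(B)-P_j(A)\ge\ell j-H=H(2\alpha j-1)\qquad(1\le j\le n).
\end{equation}

(i) If $\alpha j<1$ then $P_j(T)=0$. If $\alpha j\ge1$ then
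$P_j(B)\ge\alpha j\ge P_j(T)$ by (\ref{gap}). So $T\dom B$, and $T$ loses by
Lemma \ref{lem:trade}(ii).

(ii) For $0\le r\le H$ let $Z_r$ have the path
$\lfloor P_j(B)+\frac rH(P_j(A)-P_j(B))\rfloor$. Then $Z_0=B$ and $Z_H=A$, so
for some $r$ the coalition $Z_{r-1}$ loses and $Z_r$ wins. By (\ref{gap}), for
$j\ge1$,
\[
P_j(Z_r)-P_j(Z_{r-1})\le\lceil1-2\alpha j\rceil\le1-\lfloor\alpha j\rfloor .
\]
Since $P_j(T)\le\lfloor\alpha j\rfloor$, it follows that
$Z_r+(Y\cup T)\dom Z_{r-1}+(Y\cup\{1\})$. Both coalitions on the right lose, so
$Y\cup T$ loses by Lemma \ref{lem:trade}(i).
\end{proof}

\subsubsection{Conclusion of the proof}

In a random order, the players who arrive during a period of length comparable
to $\alpha$ are likely to form a sparse coalition. This forces some player to
be pivotal with probability of order $\alpha$.

\begin{lemma}[\textbf{From sparse coalitions to power}]\label{lem:shapley}
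If $0<\alpha\le1$ and the conclusions of Lemma \ref{lem:sparse} hold both in
$G$ and in its dual, then $\phi^*\ge\alpha/64$.
\end{lemma}

The dual game has the same $\ell$, hence the same $\alpha$, so the lemma
applies. Therefore
\[
\varepsilon^*\le\lambda^*\le\ell=2H\alpha\le128H\phi^*.
\]
The lower bound in Theorem \ref{thm:main} is (\ref{lower}), and the last
assertion follows from (\ref{top}). \qed

\subsection{Asymptotics}

\begin{corollary}[\textbf{Vanishing power}]
Along any sequence of $C$-complete games, $\phi^*\to0$ implies
$\varepsilon^*\to0$. This is the case, in particular, if $n_1\to\infty$.
\end{corollary}

The corresponding theorem of Einy and Haimanko requires $n_{\min}\to\infty$ and
$d=\exp(o(n_{\min}))$.

\begin{remark}[\textbf{The critical threshold}]
Let $\mu\ge1$ be the critical threshold of Freixas and Kurz (2014), which
compares losing and winning weights by their ratio. Suppose that the game is
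proper, i.e., has no two disjoint winning coalitions. Einy and Haimanko (2026,
Section 5) show that $\mu\le(1+\varepsilon^*)/(1-\varepsilon^*)$ when
$0\le\varepsilon^*<1$, and $\mu=1$ when $\varepsilon^*<0$. Hence
$\mu=1+O(\phi^*)$ for proper $C$-complete games as $\phi^*\to0$.
\end{remark}

\section{Tightness of the bounds}\label{sec:tight}

The bound on $\lambda^*$ has the right order in every single game.

\begin{proposition}[\textbf{A converse}]\label{prop:converse}
Every game satisfies $\phi^*\le12\lambda^*$. Consequently, every $C$-complete
game satisfies
\[
\phi^*/12\le\lambda^*\le C_0\phi^*.
\]
\end{proposition}

The proof is a simple renewal estimate; see Neyman (1982) for much finer
results of this type for weighted games.

The bounds on $\varepsilon^*$ have the right order in the worst case. For each
$m\ge5$, Einy and Haimanko (2026, Section 4.2) construct a $C$-complete game
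with three classes of size $m$ and $\varepsilon^*=1/(47m)$. In these games
$\phi^*\le1/m$, so $\varepsilon^*\ge\phi^*/47$ while $\phi^*\to0$. Thus
$O(\phi^*)$ cannot be replaced by $o(\phi^*)$. The constant $1$ in
$|\varepsilon^*|\le1/n_{\min}$ is attained, on the negative side, by every game
with one class.

Finally, completeness of $\succeq_I$ cannot replace $C$-completeness. The same
authors (Section 3.3) give games with a complete $\succeq_I$ and two classes of
size $2m$ for which $\varepsilon^*\to1/6$.

\section{Approximate weightedness and misclassification}\label{sec:mis}

A \emph{weighted rule} with weights $w\in\mathbb R_+^N$ and quota $q$ declares
$A$ winning iff $w(A)\ge q$. Following Einy and Haimanko, let $\delta$ be the
least fraction of the $2^n$ coalitions that such a rule mislabels. Theorem
\ref{thm:round} implies that a suitable rule is correct whenever the outcome
does not depend on a bounded number of leading players.

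\begin{proposition}[\textbf{Weightedness up to $2K$ players}]\label{prop:top}
Let $G$ be $C$-complete with $n>2K$. Some weighted rule correctly labels every
coalition $Z$ for which $Z\setminus[2K]$ wins or $Z\cup[2K]$ loses. Moreover,
for an absolute constant $C_1$ and every $C$-complete game,
\[
\delta\le C_1\beta^*\le C_1/\sqrt{n_1}.
\]
\end{proposition}

When there are few classes and all are large, much more is true. The next
result answers, for $\delta$, the question in Einy and Haimanko (2026, Section
7.3).

\begin{proposition}[\textbf{Exponential decay of} $\delta$]\label{prop:exp}
Every $C$-complete game satisfies
\[
\delta\le2d\exp\left(-\frac{n_{\min}}{2(2d+1)^2}\right).
\]
\end{proposition}

\section{Concluding remarks}\label{sec:concl}

For $C$-complete games, the accuracy with which small weights can represent the
game is determined, up to an absolute factor, by the power of the strongest
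player. Two questions remain open.

\subsection{What are the best constants?}

The least $\gamma$ such that $\varepsilon^*\le\gamma/n_{\min}$ in all
$C$-complete games lies between $1/47$ and $1$. We have not tried to optimize
$C_0$, and we do not know whether $|\varepsilon^*|\le\phi^*$ always holds.

\subsection{Is the rate quadratic for constant-sum games?}

Einy and Haimanko ask whether the positive part of $\varepsilon^*$ is
$O(1/n_{\min}^2)$ in constant-sum $C$-complete games. Our rounding loses a
bounded number of whole players, which is too coarse to decide this.

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:trade}}

(i) Write $x=X_1+X_2$ and $y=Y_1+Y_2$. Suppose that there is a counterexample,
and choose one that minimizes $\sum_j(P_j(y)-P_j(x))$. There is no $2$-trade,
so $x\ne y$. Let $j$ be the first index with $P_j(x)<P_j(y)$. Then $x_j<y_j$.

If $P_k(x)<P_k(y)$ for all $k\ge j$, add player $j$ to an $X_i$ that lacks him.
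Otherwise let $k>j$ be the first index with $P_k(x)=P_k(y)$, so that $x_k>y_k$.
If $x_j=0$ or $x_k=2$, some $X_i$ contains $k$ but not $j$, and we replace $k$
by $j$ in it. In the remaining case $x_j=x_k=1$, $y_j=2$ and $y_k=0$, and we
replace $j$ by $k$ in $Y_1$.

Since $j\succeq_Ik$, the modified coalition keeps its status. In every case
$x\dom y$ is preserved and the minimized sum decreases, a contradiction.

Parts (ii) and (iii) follow from (i) by taking $Y_1=Y_2$, and in (ii) also
$X_1=X_2$. \qed

\subsection{Proof of Lemma \ref{lem:halve}}

We use two known results.
\begin{itemize}
\item (R\'edei (1934).) Every finite tournament has a directed path through all
its vertices.
\item (Kulkarni et al.\ (2024, Theorem 1).) For any
$v_1,\dots,v_n\in\mathbb R^s$ of Euclidean norm at most $1$, there are random
signs $\sigma_1,\dots,\sigma_n\in\{-1,1\}$ such that, for every $j\le n$ and
every unit vector $u$,
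\[
\E\exp\Bigl(\tfrac1{100}\bigl\langle\textstyle\sum_{t\le j}\sigma_tv_t,u\bigr\rangle^2\Bigr)\le2 .
\]
\end{itemize}

For $k<10$, pair the coalitions arbitrarily and take rounded midpoints, with
$c_k=1/2$. Now let $k\ge10$, and put
\[
m=2^k,\qquad s=2^{\lfloor k/3\rfloor+1},\qquad\nu=200\sqrt s/m .
\]
Then $2^{k/3}<s$, $s^3\le8m$ and $\nu\le1$. Divide the $2m$ coalitions into
$2m/s$ groups of size $s$. We halve the groups independently of each other.

\medskip\noindent\textbf{Step 1: a common redivision.}
Let $X_1,\dots,X_s$ be a group. Apply the balancing theorem to the vectors
$v_t=(X_1(t),\dots,X_s(t))/\sqrt s$, where $X_i(t)\in\{0,1\}$ is the $t$-th
coordinate of $X_i$. Define $g_i\in\mathbb R^n$ by $g_i(t)=\sigma_tX_i(t)$, and
let $M_j=\max_i|P_j(g_i)|$. Taking for $u$ the coordinate vectors and summing,
we get
\begin{equation}\label{Mj}
\E\exp\bigl(M_j^2/(100s)\bigr)\le2s .
\end{equation}
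Let $Y_{il}$ be the coalition that agrees with $X_i$ where $\sigma_t=1$ and
with $X_l$ where $\sigma_t=-1$. Then
\begin{equation}\label{Yil}
Y_{il}=\tfrac12(X_i+X_l)+\tfrac12(g_i-g_l).
\end{equation}
In particular $Y_{il}+Y_{li}=X_i+X_l$, so at least one of $Y_{il},Y_{li}$ wins.

\medskip\noindent\textbf{Step 2: two matchings.}
Given the signs, orient each pair $\{i,l\}$ as $i\to l$ in such a way that
$Y_{il}$ wins. By R\'edei's theorem we can renumber the group so that
$Y_{i,i+1}$ wins for all $i<s$. This does not change $M_j$. Let $Y_*$ be a
winning coalition among $Y_{s1}$ and $Y_{1s}$. Toss a fair coin to choose
between the families
\[
Y_{12},Y_{34},\dots,Y_{s-1,s}\qquad\text{and}\qquad
Y_{23},Y_{45},\dots,Y_{s-2,s-1},Y_*.
\]
Each consists of $s/2$ winning coalitions. Let $D$ be the sum of the chosen
family minus $\frac12\sum_iX_i$, and let $\Psi=g_1-g_2+\dots+g_{s-1}-g_s$. By
(\ref{Yil}), $D=\Psi/2$ for the first family. For the second, $D=-\Psi/2$ if
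$Y_*=Y_{s1}$, and $D=-\Psi/2+g_1-g_s$ if $Y_*=Y_{1s}$. Hence
\[
P_j(D)\le\pm\tfrac12P_j(\Psi)+2M_j,\qquad|P_j(\Psi)|\le sM_j,
\]
where the sign is given by the coin.

\medskip\noindent\textbf{Step 3: the estimate.}
Use $\cosh z\le e^{z^2/2}$, then $2M_j\le\sqrt s+M_j^2/\sqrt s$ and
$s^3\le8m$, to obtain
\[
\E\bigl[e^{P_j(D)/m}\,\big|\,\sigma\bigr]
\le\exp\Bigl(\frac{2M_j}m+\frac{s^2M_j^2}{8m^2}\Bigr)
\le\exp\Bigl(\frac{\sqrt s}m+\nu\frac{M_j^2}{100s}\Bigr).
\]
Since $\nu\le1$, Jensen's inequality and (\ref{Mj}) give
\[
\E e^{P_j(D)/m}\le e^{\sqrt s/m}(2s)^\nu
=\exp\Bigl(\frac{\sqrt s}m\bigl(1+200\ln(2s)\bigr)\Bigr).
\]
The vector $y-x$ is the sum of the $2m/s$ independent vectors $D/m$. So we may
take $c_k=2(1+200\ln(2s))/\sqrt s$. These numbers are summable because $s$
grows geometrically in $k$. \qed

\subsection{Proof of Lemma \ref{lem:rare}}

If $R$ has fewer than five outsiders, the coalition in question is $N$.
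Otherwise let $j_0$ be the fifth outsider, let $B=R\cup[j_0]$, and suppose that
$B$ loses.

For a coalition $X$ write $f_j=P_j(X)-P_j(R)$. Note that $f_j\ge f_{j-1}$ if
$j\notin R$, and $f_j\le f_{j-1}$ if $j\in R$. Call a random winning coalition
$X$ \emph{$\theta$-close} if
\[
f_j\ge0\ \text{ for all }j,\qquad f_j=0\ \text{ for }j\le j_0,\qquad
\E(e^{f_j}-1)\le\theta\ \text{ for all }j,
\]
where the first two conditions hold surely.

\medskip\noindent\textbf{Step 1: a $1/5$-close coalition exists.}
Let $X$ have the path $\max\{P_j(A),P_j(R)\}$. It wins by Lemma
\ref{lem:trade}(ii), and $\Pr(f_j>0)\le\E(e^{f_j}-1)\le0.1$. With probability
at least $1/2$, $f$ vanishes at the first five outsiders, and hence at all
$j\le j_0$. Conditioning on this event gives a $1/5$-close coalition.

\medskip\noindent\textbf{Step 2: a recursion.}
Let $X,X'$ be independent copies of a $\theta$-close coalition, with
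$\theta\le1/5$ and associated sequences $f,f'$. For $0\le i,j\le n$ put
\[
z_i=f_i+f'_i-5,\qquad
\rho(i,j)=\begin{cases}|(i,j]\cap R|&\text{if }i\le j,\\
|(j,i]\setminus R|&\text{if }i\ge j,\end{cases}
\]
and
\[
h_j=\max\Bigl\{0,\ \max_{0\le i\le n}\bigl(z_i-\rho(i,j)\bigr)\Bigr\}.
\]
We have $P_j(R)+z_i-\rho(i,j)=P_i(R)+z_i-(i-j)^+$. So the sequence
$P_j(R)+h_j$ is a maximum of integer sequences with increments in $\{0,1\}$,
and has such increments itself.

Suppose that $h_{j_0}=0$. Then $h_j=0$ for all $j\le j_0$, because $z_i=-5$ for
$i\le j_0$ and $\rho(i,j)\ge\rho(i,j_0)$ for $i>j_0$. In particular $h_0=0$, so
$P_j(R)+h_j$ is the path of a coalition $X''$. Moreover,
\[
X+X'\dom X''+B.
\]
Indeed, for $j\le j_0$ the left side has count $2P_j(R)$. For $j>j_0$ it has
count $2P_j(R)+z_j+5$, while $h_j\ge z_j$ and $P_j(B)=P_j(R)+5$. As $B$ loses,
$X''$ wins by Lemma \ref{lem:trade}(i).

\medskip\noindent\textbf{Step 3: the recursion contracts.}
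Fix $j$ and an integer $r\ge0$. The indices $i\le j$ with $\rho(i,j)=r$ form an
interval along which $z$ is nondecreasing. The indices $i\ge j$ with
$\rho(i,j)=r$ form an interval along which $z$ is nonincreasing. These
intervals are not random. Hence in the definition of $h_j$ it suffices to use,
for each $r$, a fixed set $S_r$ of at most two indices, and
\[
e^{h_j}-1\le\sum_{r\ge0}e^{-r}\sum_{i\in S_r}e^{z_i}\mathbf 1_{\{z_i>0\}}.
\]
If $z_i>0$ then $e^{f_i+f_i'}\le2(e^{f_i+f_i'}-1)$. By independence,
\[
\E\,e^{z_i}\mathbf 1_{\{z_i>0\}}\le2e^{-5}\bigl((1+\theta)^2-1\bigr)\le6e^{-5}\theta .
\]
As $\sum_re^{-r}<2$, we obtain $\E(e^{h_j}-1)\le24e^{-5}\theta\le\theta/5$. In
particular $\Pr(h_{j_0}=0)\ge1/2$. Conditionally on that event, $X''$ is
$\theta/2$-close.

\medskip
Iterating, we reach a $\theta$-close coalition with $n\theta<1$. With positive
probability all its $f_j$ vanish, so that it equals $R$. Thus $R$ wins, although
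$R\subseteq B\in\Lo$. This contradiction shows that $B$ wins. \qed

\subsection{Proof of Lemma \ref{lem:shapley}}

Give the players independent arrival times $U_1,\dots,U_n$, uniform on $(0,1)$.
Consider the time at which the set of arrived players first wins. Its
distribution in the dual game is the reflection about $1/2$ of its distribution
in $G$. Passing to the dual if necessary, we may assume that this time is at
most $1/2$ with probability at least $1/2$.

Put $X_p=\{t\ne1:U_t\le p\}$, and let $\tau$ be the first $p\ge0$ at which
$X_p\cup\{1\}$ wins. Then $\Pr(\tau\le1/2)\ge1/2$. Let $\eta=\alpha/8$ and
$T=X_{\tau+\eta}\setminus X_\tau$.

Given the history up to a time $\tau\le1/2$, the players other than $1$ who
have not arrived belong to $T$ independently, each with probability
$\eta/(1-\tau)\le2\eta$. So $T$ can be coupled to lie inside a set $T'$ that
contains each player independently with probability $2\eta$. The averages
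$P_j(T')/j$ form a nonnegative reverse martingale with mean $2\eta$. By Doob's
inequality, their maximum exceeds $\alpha/2$ with probability at most
$4\eta/\alpha=1/2$. Hence the event
\[
F=\{\tau\le1/2\ \text{ and }\ P_j(T)\le\alpha j/2\text{ for all }j\}
\]
has probability at least $1/4$.

\medskip\noindent\textbf{Claim.} Almost surely on $F$, for every
$p\in[\tau,\tau+\eta]$ one of the following holds:
\begin{itemize}
\item[(a)] player $1$ is pivotal for $X_p$;
\item[(b)] some player $t$ with $1<t<2/\alpha$ has $U_t\in[p-\eta,p]$ and is
pivotal for $X_p\setminus\{t\}$.
\end{itemize}

\begin{proof}
Since $X_p\cup\{1\}$ wins, (a) holds whenever $X_p$ loses. If $\tau=0$ then
$X_p\subseteq T$, which loses by Lemma \ref{lem:sparse}(i).

Let $\tau>0$, let $t$ be the player arriving at time $\tau$, and put
$Y=X_\tau\setminus\{t\}$. Then $Y\cup\{1\}$ loses and
$X_p\subseteq Y\cup T\cup\{t\}$. If $t\ge2/\alpha$ then $T\cup\{t\}$ is sparse,
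so $X_p$ loses by Lemma \ref{lem:sparse}(ii). If $t<2/\alpha$, the same lemma
shows that $X_p\setminus\{t\}\subseteq Y\cup T$ loses. Then either $X_p$ loses
or (b) holds.
\end{proof}

On $F$ we have $\tau+\eta\le3/4$. For a fixed $p\le3/4$, (a) has probability
$I_1(p)$. The event that $t$ is pivotal for $X_p\setminus\{t\}$ is independent
of $U_t$. Its probability is at most $I_t(p)/(1-p)\le4I_t(p)$, since it amounts
to conditioning on the absence of player $1$. Integrating over $p$, we get
\[
\frac\eta4\le\int_0^{3/4}\Bigl(I_1(p)+4\eta\sum_{1<t<2/\alpha}I_t(p)\Bigr)dp
\le\Bigl(1+\frac{8\eta}\alpha\Bigr)\phi^*=2\phi^*.
\]
Thus $\phi^*\ge\eta/8=\alpha/64$. \qed

\subsection{Proof of Theorem \ref{thm:explicit}}

The lower bound follows from (\ref{top}) and (\ref{lower}). Put
$J_t=n_1+\dots+n_t$. We first show that for every $a\in\conv\W$ there is
$A\in\W$ with
\begin{equation}\label{parity}
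P_{J_t}(A)\le P_{J_t}(a)+(t+1)/2\qquad(1\le t\le d).
\end{equation}

Consider $2^{r+1}$ winning coalitions, and label each coalition $X$ by the
parities of $P_{J_1}(X),\dots,P_{J_d}(X)$. For $t=d,d-1,\dots,0$ in turn, pair
off as many as possible of the still unpaired coalitions whose labels agree in
the first $t$ places. After turn $t$ at most $2^t$ coalitions are unpaired. So,
for $t\ge1$, at most $2^{t-1}$ of the final pairs have labels that differ in
place $t$. Replace every pair by its rounded midpoint. This leaves $2^r$
winning coalitions, and raises the average of $P_{J_t}$ by at most
$\frac12\min\{1,2^{t-1-r}\}$.

The sum of these bounds over $r\ge0$ is $(t+1)/2$. This proves (\ref{parity})
when $a$ is the average of a family whose size is a power of $2$. Such averages
are dense in $\conv\W$, and $\W$ is finite, so (\ref{parity}) holds in general.
By duality, for every $b\in\conv\Lo$ there is $B\in\Lo$ with
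$P_{J_t}(B)\ge P_{J_t}(b)-(t+1)/2$ for all $t$.

By the minimax theorem there are $a\in\conv\W$ and $b\in\conv\Lo$ with
$b_i-a_i\ge\varepsilon^*$ for all $i$. Suppose that $\varepsilon^*J_t>t$ for
every $t$. The corresponding $A$ and $B$ then satisfy
\[
P_{J_t}(B)-P_{J_t}(A)\ge\varepsilon^*J_t-(t+1)>-1,
\]
and so $P_{J_t}(B)\ge P_{J_t}(A)$, both being integers. Since players in a class
are interchangeable, we may assume that $A$ and $B$ meet each class in an
initial segment. With $J_0=0$, we then have
\[
P_j(A)=\min\{P_{J_{t-1}}(A)+j-J_{t-1},\,P_{J_t}(A)\}\qquad(J_{t-1}\le j\le J_t),
\]
and likewise for $B$. Hence $A\dom B$, contradicting Lemma
\ref{lem:trade}(ii). So $\varepsilon^*\le t/J_t$ for some $t$. Finally,
$J_t\ge tn_{\min}$. \qed

\subsection{Proof of Proposition \ref{prop:converse}}

Write $\lambda=\lambda^*$. We may assume that $\lambda\le1/12$. Let $w$ attain
$\lambda^*$, and put $q=\min_{A\in\W}w(A)$. Fix a player $i$, order the other
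players at random, and let $X_k$ be the set of the first $k$ of them, for
$0\le k\le n-1$. Then $n\phi_i$ is the expected number of $k$ such that $i$ is
pivotal for $X_k$. Every such $k$ belongs to
\[
\mathcal I=\{k:|w(X_k)-q|\le\lambda\}.
\]
So it suffices to prove that $\E|\mathcal I|\le12n\lambda$.

Let $S=1-w_i$. Reversing the order shows that $\E|\mathcal I|$ is unchanged when
$q$ is replaced by $S-q$, so we may assume that $q\le S/2$. For
$k\in\mathcal I$, the players yet to come weigh at least $S/2-\lambda\ge1/4$ in
total. Thus, given $X_k$, the expected value of $w(X_{k+1})-w(X_k)$ is at least
$1/(4n)$. On the other hand, $\mathcal I$ is an interval, and the sum of these
increments over $k\in\mathcal I$ is at most $2\lambda+\|w\|_\infty\le3\lambda$.
Hence $\E|\mathcal I|/(4n)\le3\lambda$. \qed

\subsection{Proof of Proposition \ref{prop:top}}

Let $N'=N\setminus[2K]$, and put
\[
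\W_0=\{X\subseteq N':X\in\W\},\qquad
\Lo_1=\{X\subseteq N':X\cup[2K]\in\Lo\}.
\]
It suffices to find a weighted rule on $N'$ that accepts all of $\W_0$ and
rejects all of $\Lo_1$, and then to give weight zero to $[2K]$. This is trivial
if either family is empty.

Otherwise $\W_0$ is the winning family of one game on $N'$, and $\Lo_1$ is the
losing family of another. Neither game has a $2$-trade, and the numbering of
the players is consistent with desirability in both. If no rule as above
exists, the minimax theorem gives $a\in\conv\W_0$ and $b\in\conv\Lo_1$ with
$a\le b$ coordinatewise. Applying Theorem \ref{thm:round} in the two games, we
obtain $A\in\W_0$ and $B\in\Lo_1$ with $P_j(A)\le P_j(B)+2K$ for all $j$. Since
$A$ is disjoint from $[2K]$, this gives $A\dom B\cup[2K]$, contradicting Lemma
\ref{lem:trade}(ii).

If the rule mislabels $Z$, then $X=Z\cap N'$ loses and $X\cup[2K]$ wins. So some
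$i\le2K$ is pivotal for $X\cup[i-1]$. For each $i$ this happens for at most
$2^{n-1}\beta_i$ of the $2^{n-2K}$ subsets $X$ of $N'$. Hence
$\delta\le K4^K\beta^*$. For $n\le2K$ this bound is trivial, because
$\beta^*\ge2^{1-n}$. The last inequality of the proposition is (\ref{top}).
\qed

\subsection{Proof of Proposition \ref{prop:exp}}

The \emph{profile} of a coalition $A$ is $(|A\cap N_t|)_{t=1}^d$, and it
determines whether $A$ wins. In a $C$-complete game, a sum of two winning
profiles never equals a sum of two losing ones (Einy and Haimanko (2026,
Section 2.2)). We also use the Steinitz lemma in the form of Grinberg and
Sevastyanov (1980): in any norm on $\mathbb R^d$, finitely many vectors of norm
at most $1$ with zero sum can be ordered so that all partial sums have norm at
most $d$.

Put $\|y\|=\max_t|y_t|/n_t$, $\bar n=(n_1,\dots,n_d)$ and $\rho=1/(4d+2)$. Let
$Q$ be the box of profiles $y$ with $\|y-\bar n/2\|\le\rho$. By Hoeffding's
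inequality, the fraction of coalitions whose profile lies outside $Q$ is at most
$2d\exp(-2\rho^2n_{\min})$, which is the asserted bound. So it suffices to find
a weighted rule that is correct on $Q$.

Suppose that there is none. Then $Q$ contains profiles of both kinds. By the
minimax theorem, some convex combination of its winning profiles is
coordinatewise at most some convex combination of its losing ones, and the
coefficients can be taken rational. So there are winning $x_1,\dots,x_r\in Q$
and losing $u_1,\dots,u_r\in Q$ with $\sum x_i\le\sum u_i$. Raising coordinates
of the $x_i$ within $Q$, we may assume equality.

The vectors $v_i=x_i-u_i$ have norm at most $2\rho$ and sum to zero. Renumber
them so that all partial sums have norm at most $2d\rho$, and put
$y_i=u_1+v_1+\dots+v_i$. Then $\|y_i-\bar n/2\|\le(2d+1)\rho=1/2$, so every
$y_i$ is a profile. The profile $y_1=x_1$ wins. If $y_{i-1}$ wins then so does
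$y_i$, because $y_{i-1}+x_i=y_i+u_i$. Hence $y_r=u_1$ wins, a contradiction.
\qed

\end{document}
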